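\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}

\title[Nonlocal convection without comparison principle]{An approximate Hopf--Lax formula and the long time behaviour of nonlocal equations without comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a perturbed convex conservation law on the line which dissipates a single entropy obeys the Hopf--Lax formula, for all times, up to an error of order $\log t$. This order is optimal. No comparison principle, $L^1$-contraction or Oleinik inequality is required. We deduce the sharp $L^\infty$ decay and the convergence to the $N$-wave for $u_t=u_{xx}-(u^{q-1}K\ast u)_x$ in the subcritical range $1<q<2$, and for the inviscid equation $u_t+(u\,K\ast u)_x=0$. Data of any size are allowed under a Fourier condition on the odd part of $K$.
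\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to build a tool for the long time analysis of nonlocal equations in which convection dominates and no comparison principle holds. We apply it to the nonnegative solutions of the convection-diffusion equation
\begin{equation}\label{cd}
u_t=u_{xx}-(u^{q-1}K\ast u)_x,\qquad x\in\rr,\ t>0,\qquad 1<q<2,
\end{equation}
and of the inviscid nonlocal Burgers equation
\begin{equation}\label{nb}
u_t+(u\,K\ast u)_x=0,\qquad x\in\rr,\ t>0 .
\end{equation}
The kernel $K$ has mass one. It need not be positive, monotone or one-sided.

We first recall the local theory. Whenever $u_t+F_x=0$, the \emph{primitive} of $u$ is a function $U$ with $U_x=u$ and $U_t=-F$. If $f$ is convex, the primitive of the entropy solution of $\bar u_t+f(\bar u)_x=0$ is given by the Hopf--Lax formula \cite{Lax}
\begin{equation}\label{HL}
\bar U(t,x)=(S_tU_0)(x)=\min_y\Big\{U_0(y)+tf^*\Big(\frac{x-y}t\Big)\Big\},\qquad f^*(\sigma)=\sup_s\,(s\sigma-f(s)).
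\end{equation}
The supremum may be taken over any interval containing the range of $U_0'$. For $f(s)=s^q$ it follows that nonnegative solutions of mass $M$ approach the $N$-wave
\[
N_M(t,x)=\Big(\frac{x}{qt}\Big)^{\frac1{q-1}}\ \text{ for }\ 0<x<q\Big(\frac M{q-1}\Big)^{\frac{q-1}q}t^{\frac1q},\qquad N_M(t,x)=0\ \text{ otherwise.}
\]

Ignat, Ignat and Stancu-Dumitru \cite{IIS} obtained the asymptotic profile of a nonlocal convection-diffusion equation from a compactness criterion based on the energy estimate. This works when diffusion is at least as strong as convection. In the opposite regime that estimate degenerates under the relevant scaling. They mention models such as \eqref{cd} with $1<q<2$, and identify the lack of an Oleinik type estimate as the obstacle. We show that such an estimate is not needed: one entropy inequality already implies \eqref{HL}, up to a logarithmic error.

Fix $1<q\le2$ and $0\le\alpha<1$. Let $f,\eta\in C^1([0,1])\cap C^2((0,1])$ satisfy
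\begin{equation}\label{A}
\Lambda^{-1}\le s^{2-q}f''(s)\le\Lambda,\qquad \Lambda^{-1}\le s^{\alpha}\eta''(s)\le\Lambda,\qquad |f'(s)|\le\Lambda,
\end{equation}
and let $h'=\eta'f'$. The case $q=2$, $\alpha=0$ covers every uniformly convex $C^2$ flux and entropy. We call $u\in C([0,T],L^1_{loc}(\rr))$ an \emph{$\eps$-solution} if $0\le u\le1$ and there is a bounded function $r$ such that
\[
u_t+(f(u)+r)_x=0
\]
and, for $0\le t_1<t_2\le T$,
\begin{equation}\label{E}
\Big[\int_\rr\psi\,\eta(u)\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\rr\Big(\psi_t\,\eta(u)+\psi_x\big(h(u)+\eta'(u)r\big)-\frac1\eps\,\psi\,u^{-\alpha}r^2\Big)dxdt .
\end{equation}
Here $\psi$ is any positive integrable function on $[t_1,t_2]\times\rr$ such that $\log\psi$ is Lipschitz and $|\psi_x|\le\psi/\eps$. We read $u^{-\alpha}r^2$ as zero where $r=0$.

For smooth $u$, \eqref{E} amounts to $\int\psi\,\eta''(u)u_xr\le-\eps^{-1}\int\psi\,u^{-\alpha}r^2$. The simplest example is the viscous flux $r=-\eps u_x$. Since only slowly varying weights are used, the entropy production need not have a pointwise sign, and \eqref{E} can be checked with the Fourier transform.

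Our main tool is the following theorem. Its constants depend only on $f$ and $\eta$, and in part 3 also on $\gamma$. We write $\bar U(t)=S_tU(0)$ and $\bar u=\bar U_x$.

\begin{theorem}\label{tool}
Assume \eqref{A}.

1. Every $\eps$-solution on $[0,T]$ satisfies
\begin{equation}\label{main}
\|U(t)-\bar U(t)\|_{L^\infty(\rr)}\le C\eps\log\Big(2+\frac t\eps\Big),\qquad 0\le t\le T.
\end{equation}

2. Let $u_n$ be $\eps_n$-solutions on $[0,T]$, with $\eps_n\to0$ and $u_n(0)\rightharpoonup u_0$ weakly-$*$ in $L^\infty(\rr)$. Then $u_n$ converges to the entropy solution with datum $u_0$ in $C([t_0,T],L^1_{loc}(\rr))$, for every $t_0>0$.

3. For every $\gamma>0$ there is $\delta>0$ with the following property. If $u$ is an $\eps$-solution on $[0,T]$, $T\ge\eps/\delta$, and $\|\bar u(T/2)-c\|_{L^\infty(\rr)}\le\delta$ for some $c\in[0,1]$, then
\[
\sup_{x\in\rr}\ \frac1\eps\int_x^{x+\eps}|u(T,y)-c|\,dy\le\gamma .
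\]
\end{theorem}

Part 3 replaces the maximum principle. It controls $u$ at the microscopic scale $\eps$, however large $T$ is. In the applications it lets us recover the bound $u\le 1$ by a continuity argument.

We now describe the kernels. A function $k$ \emph{has an exponential moment} if $e^{\lambda|x|}k\in L^1$ for some $\lambda>0$. We assume that

\smallskip
(H1) $\int_\rr K=1$ and $K$ has an exponential moment,
\smallskip

\noindent and we set
\[
D(\xi)=\xi\int_\rr K(x)\sin(\xi x)\,dx,\qquad \nu_*=\sup_{\xi\ne0}\frac{-D(\xi)}{\xi^2}\in[0,\infty),\qquad c_*=\nu_*^{-\frac1{q-1}}\in(0,\infty].
\]
A perturbation $e^{i\xi x}$ of a constant $c>0$ is damped at the rate $\xi^2+c^{q-1}D(\xi)$ by \eqref{cd}, and at the rate $cD(\xi)$ by \eqref{nb}. Thus $c_*$ is the level above which constants are linearly unstable for \eqref{cd}.

\begin{theorem}\label{visc}
Let $1<q<2$ and assume (H1). Let $u\ge0$ be a solution of \eqref{cd} with datum in $L^1(\rr)\cap L^\infty(\rr)$ and mass $M>0$. If
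\begin{equation}\label{below}
\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\rr)}<c_*,
\end{equation}
then $\sup_{t>0}t^{1/q}\|u(t)\|_{L^\infty(\rr)}<\infty$ and
\begin{equation}\label{lim}
\lim_{t\to\infty}t^{\frac1q(1-\frac1p)}\|u(t)-N_M(t)\|_{L^p(\rr)}=0,\qquad1\le p<\infty .
\end{equation}
Condition \eqref{below} holds for all solutions if $D\ge0$, in particular if $K$ is even. For an arbitrary $K$ it holds whenever $M\le M_0(K,q)$.
\end{theorem}

In particular, for every kernel satisfying (H1), a solution which tends to zero uniformly does so as an $N$-wave. In \eqref{nb} the only dissipation comes from the kernel, and we also assume that

\smallskip
(H2) $K\in W^{1,1}(\rr\setminus\{0\})$, and its derivative $\ell$ on $\rr\setminus\{0\}$ has an exponential moment,

(H3) $D(\xi)\ge c_0\,\xi^2/(1+\xi^2)$ for some $c_0>0$.

\begin{theorem}\label{invisc}
Assume (H1)--(H3). For every $0\le u_0\in L^\infty(\rr)$ the solution of \eqref{nb} is global. With $f(s)=s^2$ and a constant $C=C(K)$, it satisfies for all $t\geq 0$
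\begin{gather}
\|u(t)\|_{L^\infty(\rr)}\le C\|u_0\|_{L^\infty(\rr)},\label{bound}\\
\|U(t)-\bar U(t)\|_{L^\infty(\rr)}\le C\|u_0\|_{L^\infty(\rr)}\log\big(2+t\|u_0\|_{L^\infty(\rr)}\big).\label{log}
\end{gather}
The logarithm cannot be improved in general. If moreover $u_0$ has finite mass $M$, then
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty(\rr)}\le C\Big(\frac1t+\sqrt{\frac Mt}\Big),\qquad t>0,
\end{equation}
and \eqref{lim} holds with $q=2$.
\end{theorem}

Let us comment on (H3). It means that $\int xK>0$, that $K(0^+)>K(0^-)$, and that the sine transform of $K$ is positive on $(0,\infty)$. It puts no restriction on the even part of $K$. For $K=\frac12(1+\theta\,{\rm sgn}\,x)e^{-|x|}$ we have $D=\theta\xi^2/(1+\xi^2)$, so any bias $\theta>0$ is enough. This threshold is exact. Indeed, $\frac d{dt}\int u\log u=-\frac1{2\pi}\int D|\widehat u|^2$, so for $\theta\le0$ no nonzero compactly supported solution tends to zero uniformly.

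The tool also applies to general conservative pair interactions,
\begin{equation}\label{pair}
u_t(x)=\int_0^\infty\big(\Phi(z,u(x-z),u(x))-\Phi(z,u(x),u(x+z))\big)dz .
\end{equation}
We assume that $k_0(z)=\|\Phi(z,\cdot,\cdot)\|_{C^2([-1,1]^2)}$ has an exponential moment. We denote by $\Phi_1(z),\Phi_2(z)$ the two partial derivatives of $\Phi(z,\cdot,\cdot)$ at $(0,0)$. The flux of \eqref{pair} and the associated local flux are
\begin{equation}\label{pairflux}
F(x)=\int_0^\infty\!\!\int_0^z\Phi(z,u(x+y-z),u(x+y))\,dydz,\qquad f(s)=\int_0^\infty z\,\Phi(z,s,s)\,dz .
\end{equation}

\begin{theorem}\label{general}
Assume that $f''(0)\ne0$ and that
\[
\int_0^\infty(\Phi_1-\Phi_2)(z)(1-\cos z\xi)\,dz\ge \frac{c_0\,\xi^2}{1+\xi^2}\quad\text{for some }c_0>0 .
\]
If $\|u_0\|_{L^\infty(\rr)}$ is small enough, the solution of \eqref{pair} is global and $\|U(t)-\bar U(t)\|_{L^\infty(\rr)}\le C\log(2+t)$. Here $\bar U$ is the primitive of the entropy solution, with $\bar U(0)=U(0)$. Moreover, $\sup_t\|u(t)\|_{L^\infty(\rr)}\to0$ as $\|u_0\|_{L^\infty(\rr)}\to0$.
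\end{theorem}

The choice $\Phi(z,s_1,s_2)=J(z)(s_1-s_2)+\phi_0(z)(s_1+s_2)^2/4$, with $J$ an even probability density, gives the nonlocal advection model of \cite{DKLP} with the diffusion $J\ast u-u$. Global existence for such models is another difficulty raised in \cite{IIS}. It was obtained in \cite{II} for small integrable data when $|\phi_0|\le CJ$. Theorem \ref{general} needs neither integrability of the data nor this domination.

We now review earlier work. For local convection-diffusion equations the subcritical asymptotics are due to Escobedo, V\'azquez and Zuazua \cite{EVZ}; see also \cite{Carpio}. They were extended to nonlocal diffusion in \cite{CIP,IS,EIQ}. All these equations preserve order. Equation \eqref{cd} was studied in the critical case $q=2$ by Karch and Suzuki \cite{KS}, and we know of no earlier result on its asymptotic profile for $q<2$.

The closest result to Theorem \ref{invisc} is that of Coclite, De Nitti, Keimer, Pflug and Zuazua \cite{CDKPZ}. They proved convergence to the $N$-wave for the one-sided exponential kernel by means of an Oleinik inequality. Such inequalities remain open for more general kernels \cite{BP}. A related question is the local limit for the kernels $\eps^{-1}K(\cdot/\eps)$. It fails in general \cite{CCS}, and it holds for kernels with suitable monotonicity \cite{CCMS,CDH}; an approach through Hamilton--Jacobi equations is given in \cite{KP}. After rescaling, \eqref{log} gives the rate $\eps\log(1/\eps)$ for the primitives in this limit. The same rate is known to be optimal for vanishing viscosity \cite{CD,CG}, where the maximum principle is available.

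That one convex entropy selects the entropy solution of an exact convex conservation law is due to Panov \cite{Panov} and to De Lellis, Otto and Westdickenberg \cite{DOW}; see also \cite{KV}. Theorem \ref{tool} is a quantitative form of this fact for perturbed equations, valid for all times. Its proof combines three classical ingredients: the relative entropy of Dafermos and DiPerna (see \cite{Daf}), the positivity of Tartar's determinant \cite{Tartar,DOW}, and the Hopf--Cole transformation. The new point is to use the Hopf--Cole transform of the solution itself as the weight in the relative entropy. The integral of this weight turns out to be almost conserved. The method is limited to one space dimension and to convex or concave fluxes. Continuous kernels in \eqref{nb}, for which (H3) fails at high frequencies, are not covered.

Section \ref{sec.tool} contains the proof of Theorem \ref{tool}. Theorems \ref{visc} and \ref{invisc} are proved in Section \ref{sec.asymp}, and Theorem \ref{general} in Section \ref{sec.pair}.

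\section{Approximation Tools}\label{sec.tool}

We first collect classical facts about \eqref{HL}; see \cite{Lax,Daf}. In this section the supremum defining $f^*$ is taken over $[0,1]$. Then $(f^*)'$ is $\Lambda$-Lipschitz with values in $[0,1]$, and $f'((f^*)'(\sigma))$ is the projection of $\sigma$ onto $[f'(0),f'(1)]$. On functions with $0\le U_0'\le1$ the following hold.
\begin{itemize}
\item $S_t$ is an order preserving semigroup and a contraction in the uniform norm.
\item The minimum in \eqref{HL} is attained with $|x-y|\le\Lambda t$.
\item $\bar u\in C([0,\infty),L^1_{loc}(\rr))$, $\bar u_x\le\Lambda/t$, and $\|\bar u(t)-c\|_\infty$ is nonincreasing for every constant $c$.
\end{itemize}

If $u$ is an $\eps$-solution, then $u(\lambda t,\lambda x)$ is an $\eps/\lambda$-solution. We put $\beta=2-q\in[0,1)$ and use the notation
\[
g(s|s')=g(s)-g(s')-g'(s')(s-s').
\]
Theorem \ref{tool} rests on the following lemma, whose proof is postponed to the end of the section.

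\begin{lemma}\label{key}
There are $\eps_0\in(0,1/2]$ and $C$ with the following property. Let $u$ be an $\eps$-solution on $[0,T]$ with $\eps\le\eps_0$. Let $\omega(t)\ge1$, $p(t,x)\in[0,1]$ and $\varphi(t,x)$ be Lipschitz functions such that $\omega(0)=1$, $|\omega'|\le1$,
\begin{gather}
p_t+f'(p)p_x=0,\qquad |f'(p(t,x))-f'(p(t,y))|\le|x-y|/\omega(t),\label{hp}\\
|\varphi_x-p|\le\omega^{-1/q},\qquad |\varphi_t+f(p)+f'(p)(\varphi_x-p)|\le\Lambda/\omega,\label{hphi}
\end{gather}
and such that $\psi=e^{\varphi-U}$ is integrable. Set
\[
v=\max\{p,\omega^{-1/q}\},\qquad\kappa=\frac{v^{\beta-\alpha}}{\omega},\qquad Y(t)=\int_\rr\psi\kappa\,dx,\qquad Z(t)=\int_\rr\psi\,\eta(u|v)\,dx .
\]
Then $Z\le CY$ on $[0,T]$, and
\begin{equation}\label{logY}
|\log Y(T)-\log Y(0)|\le C+C\int_0^T\frac{dt}{\omega(t)} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tool}]
\textbf{Step I. The Hopf--Lax formula.} By scaling we may take $\eps=\eps_0$, and it is enough to consider $t=T$. Fix $x_0$ and put $\tau=T+1-t$,
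\[
\varphi^0=-\tau f^*\Big(\frac{x_0-x}\tau\Big),\quad p=\varphi^0_x,\quad\varphi=\varphi^0-\frac{|x-x_0|}{T+1},\quad\omega=1+\min\{t,T-t\}.
\]
Then $p=(f^*)'((x_0-x)/\tau)$, $\varphi^0_t+f(p)=0$ and $\omega\le\tau\le T+1$. Hence \eqref{hp} and \eqref{hphi} hold. Let
\[
m(t)=\max_x(\varphi^0-U)(t,x)=-(S_\tau U(t))(x_0).
\]
The maximum is attained with $|x-x_0|\le\Lambda(T+1)$, and $|(\log\psi)_x|\le2$. Therefore
\[
e^{-\Lambda}e^{m(t)}\le\int_\rr\psi(t,x)\,dx\le2(T+1)e^{m(t)} .
\]
At $t=0$ and $t=T$ we have $\omega=v=\kappa=1$. Thus \eqref{logY} gives $|m(T)-m(0)|\le C\log(2+T)$. Finally, $-m(0)=\bar U(T+1,x_0)$ and $-m(T)=(S_1U(T))(x_0)$ differ by at most $\|f\|_\infty$ from $\bar U(T,x_0)$ and $U(T,x_0)$ respectively. This proves \eqref{main}.

\medskip
\textbf{Step II. Strong convergence.} Normalize $U_n(0,0)=0$, and let $\bar u$ be the entropy solution with datum $u_0$, with $\bar U(0,0)=0$. By Step I, $U_n\to\bar U$ locally uniformly. Using $\chi=e^{-|x|}$ as the weight in \eqref{E}, we find for large $n$
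\begin{equation}\label{en}
\int\chi\,\eta(u_n(t_2))+\frac1{2\eps_n}\int_{t_1}^{t_2}\!\!\int\chi\,r_n^2\le\int\chi\,\eta(u_n(t_1))+C(t_2-t_1).
\end{equation}
So $r_n\to0$ in $L^2_{loc}$. It follows that $u_n\rightharpoonup\bar u$ and $f(u_n)=-\partial_tU_n-r_n\rightharpoonup f(\bar u)$ weakly-$*$. Hence $\iint\chi f(u_n|\bar u)\to0$, and $u_n\to\bar u$ in $L^2(\chi\,dxdt)$.

Let now $t_n\to t>0$. Along a subsequence, $u_n(s)\to\bar u(s)$ in $L^2(\chi\,dx)$ for a.e. $s$. We apply \eqref{en} on $[s,t_n]$, let $n\to\infty$ and then $s\uparrow t$. This gives $\limsup\int\chi\,\eta(u_n(t_n))\le\int\chi\,\eta(\bar u(t))$. Since $u_n(t_n)\rightharpoonup\bar u(t)$, we obtain $\int\chi\,\eta(u_n(t_n)|\bar u(t))\to0$. The argument applies to any subsequence, and part 2 follows.

\medskip
\textbf{Step III. The microscopic estimate.} Let $b=(1-\max\{\alpha,\beta\})/24$. By scaling we may take $\eps=\eps_1$, where $\eps_1\le\eps_0$ is fixed so that the right hand side of \eqref{main} is at most $b\log(2+t)$ for all $t\ge0$. Put
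\[
s_j=2^{-j}T,\quad t_j=T-s_j,\quad U^j(t)=S_{t-t_j}U(t_j),\quad\Gamma_j=\sup_{t\ge t_{j+1}}\|U^j_x(t)-c\|_\infty .
\]
By assumption $\Gamma_0\le\delta$. Step I on $[t_j,t_{j+1}]$ and the contraction property give $|U^{j+1}-U^j|\le b\log(2+s_{j+1})$ for $t\ge t_{j+1}$. For $t\ge t_{j+2}$ we also have $U^{j+1}_{xx}\le\Lambda/s_{j+2}$. Comparing $U_x^{j+1}$ with the forward and backward difference quotients of step $s_{j+1}^{1/2}$, we get
\[
\Gamma_{j+1}\le\Gamma_j+\big(2b\log(2+s_{j+1})+\Lambda\big)s_{j+1}^{-1/2}.
\]
Hence $\Gamma_j\le\delta+Cs_j^{-1/3}$ as long as $s_j\ge1$.

Let $R$ be large, $k=(1+R)^{-1/q}$ and $\delta=\min\{k/4,\eps_1R^{-3}\}$. Then $T\ge R^3$, and we can choose $j$ with $R^3\le s_j<2R^3$. Since $q>1$, we have $\Gamma_j\le k/4+C/R\le k/2$. Step I on $[t_j,T]$ now gives, for all $x$ and $x_0$,
\begin{equation}\label{flat}
|U(T,x)-U(T,x_0)-c(x-x_0)|\le\frac k2|x-x_0|+2b\log(2+2R^3).
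\end{equation}
We apply Lemma \ref{key} on the interval $[T-R,T]$, with
\[
\omega=1+t-(T-R),\qquad p=c,\qquad\varphi=cx-f(c)t-k\,|x-x_0-f'(c)(t-T)| .
\]
Conditions \eqref{hp} and \eqref{hphi} are clear. By \eqref{flat},
\[
\psi(T,x)\le CR^{6b}e^{-k|x-x_0|/2}\,\psi(T,x_0).
\]
As $\log\psi$ is Lipschitz, $\psi$ is integrable on the whole strip. At time $T$ we have $v=\max\{c,k\}$ and
\[
\kappa/k=v^{\beta-\alpha}k^{1-\beta}\le k^{24b}\le R^{-12b}.
\]
Moreover $\psi(T,x)\ge e^{-2}\psi(T,x_0)$ on $[x_0,x_0+1]$, and $\eta(u|v)\ge(u-v)^2/(2\Lambda)$. The inequality $Z(T)\le CY(T)$ therefore yields
\[
\int_{x_0}^{x_0+1}|u(T,x)-c|^2dx\le CR^{6b}\,\frac\kappa k+2k^2\le CR^{-6b}.
\]
Since $\eps_1$ is fixed, part 3 follows by taking $R$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We write $\dot g=g_t+f'(v)g_x$. All constants are independent of $\eps$.

\medskip
\textbf{Step I. The weight.} Define $\theta>0$ by $\theta^2=v^\beta/\omega$. Then $\kappa=v^{-\alpha}\theta^2$ and $\omega^{-1/q}\le\theta\le v$. Almost everywhere on $\{v=p\}$ we have $\dot v=0$ and $f''(v)|v_x|\le1/\omega$. Elsewhere $v=\theta=\omega^{-1/q}$ and $v_x=0$. In both cases
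\begin{equation}\label{v}
|\partial_xf'(v)|\le\frac1\omega,\qquad|v_x|\le\Lambda\theta^2,\qquad|\dot v|\le\frac\theta\omega,\qquad|\dot\kappa|\le\frac{2\kappa}\omega .
\end{equation}
Let $\zeta=\varphi_x-v$, so that $|\zeta|\le2\theta$. Replacing $p$ by $v$ in the second expression of \eqref{hphi} changes it by $f(v|p)+(f'(v)-f'(p))\zeta$. This vanishes where $v=p$, and is $O(v^q)=O(1/\omega)$ elsewhere. Thus $\varphi_t+f(v)+f'(v)\zeta=O(1/\omega)$. Since $U_x=u$ and $U_t=-f(u)-r$, we get
\begin{equation}\label{psi}
\psi_x=\big(\zeta-(u-v)\big)\psi,\qquad\dot\psi=\big(f(u|v)+r+O(1/\omega)\big)\psi .
\end{equation}
Also $|\psi_x|=|\varphi_x-u|\psi\le2\psi$, so $\psi$ is allowed in \eqref{E}. Integrating by parts and using \eqref{v}, we obtain
\begin{equation}\label{Y}
Y'=\int\psi\kappa\big(f(u|v)+r+O(1/\omega)\big)dx .
\end{equation}

\medskip
\textbf{Step II. The relative entropy.} Let $e=\eta(u|v)$ and
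\[
j=\int_v^u(\eta'(s)-\eta'(v))(f'(s)-f'(v))\,ds .
\]
Then $h(u)-h(v)-\eta'(v)(f(u)-f(v))=f'(v)e+j$. From \eqref{E} we subtract the identity $\eta(v)_t+h(v)_x=\eta'(v)\dot v$ tested with $\psi$, and the identity $(u-v)_t+(f(u)-f(v)+r)_x=-\dot v$ tested with $\psi\eta'(v)$. In the sense of distributions in time, this gives
\begin{align*}
Z'\le\int\Big(\dot\psi\,e&+\psi_x\big(j+(\eta'(u)-\eta'(v))r\big)\\
&-\psi\,\eta''(v)\big(\dot v(u-v)+v_x(f(u|v)+r)\big)-\frac1\eps\psi\,u^{-\alpha}r^2\Big)dx .
\end{align*}
Inserting \eqref{psi}, we arrive at
\begin{equation}\label{Z}
Z'\le\int\psi\,(-\mathcal G+E_1+E_2\,r)\,dx,\qquad\mathcal G=\Delta+\frac1\eps u^{-\alpha}r^2,
\end{equation}
where
\begin{align*}
\Delta&=(u-v)j-e\,f(u|v)=\frac12\int_v^u\!\!\int_v^u(\eta'(s)-\eta'(s'))(f'(s)-f'(s'))\,dsds',\\
E_1&=O(1/\omega)\,e+\zeta j-\eta''(v)\big(\dot v(u-v)+v_xf(u|v)\big),\\
E_2&=e+\big(\zeta-(u-v)\big)(\eta'(u)-\eta'(v))-\eta''(v)v_x .
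\end{align*}

\medskip
\textbf{Step III. Pointwise estimates.} Put $W=\max\{u,v\}$, $y=|u-v|/\theta$ and $\mu=\theta^4W^{-\alpha-\beta}$. By \eqref{A},
\[
\Delta\ge\frac{\mu y^4}{12\Lambda^2},\qquad\text{and clearly}\qquad\mu\le\frac\kappa\omega .
\]
Since $\alpha,\beta<1$, we have $|\eta'(u)-\eta'(v)|\lesssim\theta yW^{-\alpha}$ and $|f'(u)-f'(v)|\lesssim\theta yW^{-\beta}$. Hence
\[
e\lesssim\theta^2y^2W^{-\alpha},\qquad f(u|v)\lesssim\theta^2y^2W^{-\beta},\qquad|\zeta j|\lesssim\mu y^3 .
\]
From $\theta\le v$ we get $W/v\le1+y$, and so
\[
1/\omega\le\theta^2W^{-\beta}(1+y),\qquad\kappa\le\theta^2W^{-\alpha}(1+y).
\]
Finally, \eqref{v} gives $\eta''(v)|v_x|\lesssim\kappa$ and $\eta''(v)|\dot v(u-v)|\lesssim y\kappa/\omega$. Altogether, for every $\delta>0$,
\begin{equation}\label{e1}
|E_1|+\frac e\omega+\kappa f(u|v)\le C\mu(1+y)^3\le\delta\Delta+C_\delta\frac\kappa\omega .
\end{equation}
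In the same way $|E_2|+\kappa\lesssim\theta^2W^{-\alpha}(1+y)^2$. As $W\le1$, this implies
\[
W^\alpha(|E_2|+\kappa)^2\lesssim\mu(1+y)^4\lesssim\Delta+\kappa/\omega.
\]
Young's inequality and $W^{-\alpha}\le u^{-\alpha}$ now give
\begin{equation}\label{e2}
(|E_2|+\kappa)|r|\le C\sqrt\eps\Big(\mathcal G+\frac\kappa\omega\Big).
\end{equation}

\medskip
\textbf{Step IV. A differential inequality.} Let $\rho=Z/Y$ and $G=Y^{-1}\int\psi\,\mathcal G\,dx$. The function $\rho$ is continuous, and $G\ge0$ is integrable by \eqref{E}. For small $\eps$, estimates \eqref{Y}--\eqref{e2} and $f(u|v)\ge0$ give
\[
\frac{Z'}Y\le-\frac34G+\frac C\omega,\qquad\frac\rho\omega\le\delta G+\frac{C_\delta}\omega,
\]
and
\begin{equation}\label{YY}
-C\sqrt\eps\,G-\frac C\omega\le\frac{Y'}Y\le G+\frac C\omega .
\end{equation}
Thus $\rho'=Z'/Y-\rho Y'/Y\le-(\frac34-C\sqrt\eps\rho)G+C(1+\rho)/\omega$. We bound $(C+1)\rho/\omega$ by $G/4+C'/\omega$ and obtain
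\begin{equation}\label{rho}
\rho'\le-\Big(\frac12-C_1\sqrt\eps\,\rho\Big)G+\frac{C_1-\rho}\omega .
\end{equation}
At $t=0$ we have $v=\kappa=1$, so we may enlarge $C_1$ to ensure $\rho(0)\le C_1$. We then require $8C_1^2\sqrt{\eps_0}\le1$.

By \eqref{rho}, $\rho$ is nonincreasing on every interval where $C_1\le\rho\le2C_1$. Hence $\rho\le C_1$ on $[0,T]$, which is the first claim. Now \eqref{rho} gives $\rho'\le-G/4+C_1/\omega$, and so $\int_0^TG\,dt\le4C_1(1+\int_0^Tdt/\omega)$. Together with \eqref{YY}, this proves \eqref{logY}.
\end{proof}

\section{Proof of Theorems \ref{visc} and \ref{invisc}}\label{sec.asymp}

\subsection{Preliminaries}
Slowly varying weights almost commute with convolutions. Let $\psi>0$ be integrable with $|\psi'|\le\lambda\psi$, let $g$ be bounded and let $\mu$ be a finite measure. Since $|\sqrt{\psi(x)/\psi(y)}-1|\le e^{\lambda|x-y|/2}-1$, Young's inequality gives
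\begin{equation}\label{comm}
\big\|\sqrt\psi\,(\mu\ast g)-\mu\ast(\sqrt\psi\,g)\big\|_2\le\|\sqrt\psi\,g\|_2\int(e^{\lambda|z|/2}-1)\,d|\mu|(z).
\end{equation}
For an integrable function $k$ we write
\[
Q_k[g](x)=\int_\rr k(z)\big(g(x)-g(x-z)\big)^2dz .
\]

\begin{lemma}\label{coerc}
Let $\ell$ and $k\ge0$ have exponential moments, and assume that
\begin{equation}\label{symbol}
-\int_\rr\ell(z)(1-\cos z\xi)\,dz\ge \frac{c_0\,\xi^2}{1+\xi^2}.
\end{equation}
There are $c_1,\lambda_0>0$ such that $\int\psi\,Q_\ell[g]\le-c_1\int\psi\,Q_k[g]$ for every bounded $g$ and every integrable $\psi>0$ with $|\psi'|\le\lambda_0\psi$.
\end{lemma}

\begin{proof}
Let $g^\flat(x)=\int_0^\infty e^{-z}g(x-z)\,dz$ and $d=g-g^\flat$, so that $(g^\flat)'=d$. Then
\[
g(x)-g(x-z)=d(x)-d(x-z)+\int_0^zd(x-s)\,ds=:(\mu_z\ast d)(x).
\]
The measure $\mu_z$ is supported in $[-|z|,|z|]$ and has total variation at most $2+|z|$. Moreover $|\widehat\mu_z(\xi)|^2=2(1-\cos z\xi)(1+\xi^{-2})$. Put $\tilde d=\sqrt\psi\,d$. By \eqref{comm},
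\[
\Big|\int\psi\,(\mu_z\ast d)^2dx-\|\mu_z\ast\tilde d\|_2^2\Big|\le(e^{\lambda_0|z|}-1)(2+|z|)^2\|\tilde d\|_2^2 .
\]
Plancherel's identity and \eqref{symbol} give $\int\ell(z)\|\mu_z\ast\tilde d\|_2^2\,dz\le-2c_0\|\tilde d\|_2^2$. For small $\lambda_0$ we conclude that $\int\psi\,Q_\ell[g]\le-c_0\|\tilde d\|_2^2$ and $\int\psi\,Q_k[g]\le C\|\tilde d\|_2^2$.
\end{proof}

Under (H2) we have $K'=a\delta_0+\ell$, where $a=K(0^+)-K(0^-)=-\int\ell$. The left hand side of \eqref{symbol} is then $D(\xi)$. Letting $\xi\to\infty$ in (H3) shows that $a>0$.

We next specify the solutions we work with, starting with \eqref{nb}. Let $w$ be bounded, with $\|w_x\|_\infty\le2(|a|+\|\ell\|_1)\|u_0\|_\infty$, and solve $u_t+(uw)_x=0$ by characteristics. Then $0\le u\le2\|u_0\|_\infty$ for a time of order $1/\|u_0\|_\infty$. Since $U_t+wU_x=0$ and $K\ast u=K'\ast U$, the map $w\mapsto K\ast u$ is a contraction in the uniform norm for a time of the same order. So \eqref{nb} has a unique local bounded solution, which continues as long as it stays bounded. It belongs to $C_tL^1_{loc}$, conserves mass and obeys the chain rule. Along almost every characteristic,
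\begin{equation}\label{char}
\frac{du}{dt}=-u\,(au+\ell\ast u).
\end{equation}
In particular $\|u(t)\|_\infty$ is continuous in time.

By a solution of \eqref{cd} we mean a nonnegative $u\in C([0,\infty),L^1(\rr))$ which is bounded on bounded time intervals and satisfies Duhamel's formula. It conserves mass, and $\|u^{q-1}K\ast u\|_{2/q}\le\|K\|_1(M\|u\|_\infty)^{q/2}$. The operator $\partial_xe^{t\partial_x^2}$ maps $L^{2/q}$ to $L^\infty$ with norm $Ct^{-1/2-q/4}$, which is integrable at $t=0$. Therefore
\[
\|u(t+1)\|_\infty\le M+C\Big(M\sup_{t\le s\le t+1}\|u(s)\|_\infty\Big)^{q/2}.
\]
As $q<2$, $u$ is globally bounded and $\limsup_{t\to\infty}\|u(t)\|_\infty\le2M+CM^{q/(2-q)}$. This proves the last two assertions of Theorem \ref{visc}. The same estimates give existence in the usual way, after replacing $s^{q-1}$ by $\min\{s^{q-1},ns\}$. We do not need uniqueness. For $t\ge t_0>0$, Duhamel's formula shows that $u$ is uniformly H\"older continuous in $x$. Then so is the flux $u^{q-1}K\ast u$, and a second application shows that $u_x$ is bounded away from $t=0$.

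\subsection{Proof of the two theorems}
We treat both equations together, with $q=2$ in the case of \eqref{nb}. For \eqref{cd} we use \eqref{below} to fix $B_0<c_*$ and $t_0>0$ such that $u\le B_0$ for $t\ge t_0$. In that case we only consider $T\ge t_0$ and $B\le B_0$ below, and the constants may depend on $B_0$.

Suppose that $u\le B$ on a time interval starting at $T$. On the corresponding interval we set
\begin{equation}\label{tilde}
\tilde u(s,x)=B^{-1}u(T+B^{1-q}s,x)\in[0,1].
\end{equation}

\medskip
\textbf{Step I. The entropy inequality.}

\begin{lemma}\label{epssol}
There are $\alpha\in(0,1)$ and $A>0$, independent of $u$, $T$ and $B$, such that $\tilde u$ is an $\eps(B)$-solution for $f(s)=s^q$ and $\eta(s)=s^{2-\alpha}/((2-\alpha)(1-\alpha))$. Here
\[
\eps(B)=AB^{1-q}\ \text{ for \eqref{cd}},\qquad\eps(B)=A\ \text{ for \eqref{nb}}.
\]
\end{lemma}

\begin{proof}
We drop the tilde and put $w=K\ast u$. We let $\psi$ be a weight with $|\psi_x|\le\lambda\psi$, where $\lambda$ is small and fixed below. Identities between bounded functions and their first derivatives can be tested with $\psi$ by truncation.

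\emph{Equation \eqref{cd}.} Take $\alpha=q-1$ and put $\nu=B^{1-q}\ge B_0^{1-q}>\nu_*$. The equation reads $u_t+(u^q+r)_x=0$, with $r=u^{q-1}(w-u)-\nu u_x$. We have
\begin{equation}\label{prodv}
\eta(u)_t+(h(u)+\eta'(u)r)_x=u_x(w-u)-\nu u^{1-q}u_x^2 .
\end{equation}
To justify this, apply the chain rule to $\eta(u+1/n)$, test with $\psi$ and let $n\to\infty$. Since $u_x=0$ a.e. on $\{u=0\}$, the two terms on the right pass to the limit by dominated and by monotone convergence respectively.

Now $w-u=K^\sharp\ast u_x$, where $K^\sharp(x)=\int_{-\infty}^xK-\mathbf 1_{\{x>0\}}$ has an exponential moment. Its Fourier transform has real part $-D(\xi)/\xi^2\le\nu_*$. By \eqref{comm} and Plancherel's identity there are $\lambda,c>0$, independent of $B$, such that
\[
\int\psi\,u_x(w-u)\le(1-c)\nu\int\psi\,u_x^2,\qquad\int\psi\,(w-u)^2\le C\int\psi\,u_x^2 .
\]
Let $I=\int\psi\,u^{1-q}u_x^2\ge\int\psi\,u_x^2$. The right hand side of \eqref{prodv}, integrated against $\psi$, is at most $-c\nu I$. On the other hand $\int\psi\,u^{1-q}r^2\le C\nu^2I$. This gives \eqref{E} with $\eps=A\nu$ for $A$ large.

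\emph{Equation \eqref{nb}.} Here $r=u(w-u)$. The natural entropy $u\log u$ would correspond to $\alpha=1$, and we take $\alpha<1$ close to $1$. Define $\Pi$ by $\Pi(0)=0$ and $\Pi'=s\eta'-\eta$. Then $\Pi''=s^{1-\alpha}$, and we may take $h=s\eta+\Pi$. The chain rule gives $\eta(u)_t+(\eta(u)w)_x=-\Pi'(u)w_x$. Put
\[
P_k(x)=\int_\rr k(z)\,\Pi\big(u(x-z)|u(x)\big)dz .
\]
Using $\int K=1$ and $\int\ell=-a$, we find
\[
h(u)+\eta'(u)r=\eta(u)w+K\ast\Pi(u)-P_K,\qquad(K\ast\Pi(u))_x-\Pi'(u)w_x=P_\ell .
\]
Therefore
\begin{equation}\label{prodi}
\eta(u)_t+(h(u)+\eta'(u)r)_x=P_\ell-\partial_xP_K .
\end{equation}
Let $g(s)=s^{(3-\alpha)/2}$. For distinct $s,s'\ge0$ and $m_\tau=s'+\tau(s-s')$ we have
\[
\frac{\Pi(s|s')}{(g(s)-g(s'))^2}=\int_0^1(1-\tau)m_\tau^{1-\alpha}d\tau\ \Big(\frac{3-\alpha}2\int_0^1m_\tau^{(1-\alpha)/2}d\tau\Big)^{-2}.
\]
By homogeneity we may assume $\max\{s,s'\}=1$, and then $\min\{\tau,1-\tau\}\le m_\tau\le1$. So the quotient tends to $1/2$ as $\alpha\to1$, uniformly in $s,s'$. We apply Lemma \ref{coerc} with $k=|K|+|\ell|$. For $\alpha$ close to $1$ and $\lambda$ small,
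\[
\int(\psi P_\ell+\psi_xP_K)\le\frac12\int\psi\,Q_\ell[g(u)]+\frac{c_1}4\int\psi\,Q_k[g(u)]\le-\frac{c_1}4\int\psi\,Q_k[g(u)].
\]
Finally, $|g(s)-g(u)|\ge u^{(1-\alpha)/2}|s-u|$ and $u\le1$. Hence
\[
u^{-\alpha}r^2=u^{2-\alpha}(w-u)^2\le\|K\|_1\,Q_k[g(u)].
\]
Thus \eqref{prodi} implies \eqref{E} with $\eps=A$ large.
\end{proof}

\medskip
\textbf{Step II. Uniform bounds.}

\begin{lemma}\label{half}
There is $\delta\in(0,1)$, independent of $u$, $T$ and $B$, with the following property. Suppose that $\tilde u\le1$ on $[0,s]$, that $s\ge\eps(B)/\delta$, and that the entropy solution with datum $\tilde u(0)$ is at most $\delta$ at time $s/4$. Then $\tilde u(s)\le1/2$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ and $\eps=\eps(B)$. If $\delta$ is small, part 3 of Theorem \ref{tool} with $c=0$ gives
\begin{equation}\label{aver}
\frac1\eps\int_x^{x+\eps}\tilde u(s',y)\,dy\le\gamma,\qquad x\in\rr,\quad s/2\le s'\le s .
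\end{equation}

For \eqref{cd}, let $\nu=B^{1-q}$. The function $z(t,x)=\tilde u(\nu t,\nu x)$ solves $z_t=z_{xx}-F_x$, with $0\le z\le1$ and $|F|\le\|K\|_1$. By Duhamel's formula it is $\frac12$-H\"older in $x$ for $t\ge1$, with a fixed constant. Its averages at time $s/\nu$ over intervals of length $A$ are at most $\gamma$. So $\tilde u(s)\le1/2$ if $\gamma$ is small.

For \eqref{nb}, write $\ell$ as a bounded compactly supported function plus a function of $L^1$ norm at most $a/8$. If $\gamma$ is small, \eqref{aver} gives $|\ell\ast\tilde u|\le a/4$ on $[s/2,s]$. During this time, by \eqref{char}, $\tilde u$ decreases along characteristics at a rate at least $a/8$ wherever $\tilde u\ge1/2$. It is therefore enough that $s\ge8/a$, which holds for small $\delta$.
\end{proof}

We can now prove \eqref{bound}. Let $u$ solve \eqref{nb}, and assume that
\[
\|u_0\|_\infty\le\delta_1:=\min\big\{\delta,\tfrac12e^{-\|\ell\|_1A/\delta}\big\}.
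\]
Suppose that $u\le1$ on $[0,t]$. If $t\le A/\delta$, then \eqref{char} gives $u(t)\le1/2$. If $t\ge A/\delta$, Lemma \ref{half} with $T=0$ and $B=1$ gives the same bound. By continuity $u$ is global and $u\le1/2$. The invariance of \eqref{nb} under $u\mapsto\lambda u(\lambda t,x)$ yields \eqref{bound} for all data. Estimate \eqref{log} is \eqref{main} applied to \eqref{tilde} with $T=0$ and $B=C\|u_0\|_\infty$.

\medskip
\textbf{Step III. Decay.} From now on $u$ has finite mass $M$ and $U(t,x)=\int_{-\infty}^xu(t,y)\,dy$. The supremum defining $f^*$ is taken over $[0,\infty)$.

A nonnegative entropy solution of mass $m$ satisfies $(q-1)t\,\bar u^q\le m$. Indeed, if $y$ is the minimizer in \eqref{HL}, the left hand side equals $tf^*((x-y)/t)=\bar U(t,x)-U_0(y)$. Since $\tilde u$ has mass $M/B$, Lemma \ref{half} applies as soon as $s\ge C(\eps(B)+M/B)$. In the original variables,
\[
u\le B\ \text{ for }t\ge T\quad\Longrightarrow\quad u\le B/2\ \text{ for }t\ge T+C\big(B^{1-q}\eps(B)+MB^{-q}\big).
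\]
We iterate this implication. The waiting times increase geometrically, so their sum is bounded by a multiple of the last one.

For \eqref{nb} we start at $T=0$ with the bound \eqref{bound}. We obtain $u\le B$ for $t\ge C(B^{-1}+MB^{-2})$ and every $B>0$, which is \eqref{decay}. For \eqref{cd} we start from $t_0$ and $B_0$. We obtain $u\le B$ for $t\ge t_0+C(B^{2-2q}+MB^{-q})$. Since $2q-2<q$, this gives $\|u(t)\|_\infty\le Ct^{-1/q}$.

\medskip
\textbf{Step IV. The asymptotic profile.} By Step III, for large $T$ we may take $B=C_0T^{-1/q}$ in \eqref{tilde}, with $C_0$ fixed. Then $B\eps(B)=CT^{-\sigma}$, where $\sigma=(2-q)/q>0$ for \eqref{cd} and $\sigma=1/2$ for \eqref{nb}. Estimate \eqref{main} gives
\[
\|U(t)-S_{t-T}U(T)\|_\infty\le CT^{-\sigma}\log T,\qquad T\le t\le2T.
\]
Since $S_t$ is a contraction, we can add these errors over the intervals $[2^nT,2^{n+1}T]$. Thus
\begin{equation}\label{shadow}
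\sup_{t\ge T}\|U(t)-S_{t-T}U(T)\|_\infty\le CT^{-\sigma}\log T .
\end{equation}

The primitive of $N_M$ is $\mathcal N(t,x)=\min\{M,tf^*(x/t)\}$, which is the result of applying \eqref{HL} to $M\mathbf 1_{\{x>0\}}$. Given $T$ and $\gamma>0$, choose $R$ with $M\mathbf 1_{\{x>R\}}-\gamma\le U(T,x)\le M\mathbf 1_{\{x>-R\}}+\gamma$. Then
\[
\mathcal N(t,x-R)-\gamma\le(S_tU(T))(x)\le\mathcal N(t,x+R)+\gamma .
\]
Both partial derivatives of $\mathcal N$ tend to zero uniformly as $t\to\infty$. Together with \eqref{shadow}, this shows that
\begin{equation}\label{weak}
\lim_{t\to\infty}\|U(t)-\mathcal N(t)\|_\infty=0 .
\end{equation}

Consider now the rescaled solutions
\[
u_T(t,x)=B^{-1}u\big(T(1+t),TB^{q-1}x\big),\qquad B=C_0T^{-1/q}.
\]
They have mass $M'=MC_0^{-q}$, and they are $\eps_T$-solutions with $\eps_T=C_0^{-q}B\eps(B)\to0$. The same change of variables turns $N_M$ into $N_{M'}(1+t,x)$, which is an entropy solution. By \eqref{weak}, $u_T(0)\rightharpoonup N_{M'}(1)$. Part 2 of Theorem \ref{tool} gives $u_T(1)\to N_{M'}(2)$ in $L^1_{loc}(\rr)$. These functions are nonnegative and have the same mass, so the convergence holds in $L^1(\rr)$. This is \eqref{lim} for $p=1$. The other cases follow by interpolation with Step III.

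\medskip
\textbf{Step V. Optimality of the logarithm.} Take $K=e^{-x}\mathbf 1_{\{x>0\}}$ and $u_0=\mathbf 1_{\{x>0\}}$ in \eqref{nb}. This case is linearized by an exponential substitution, as in the classical ion exchange model of Thomas \cite{Thomas}. Let $X(t,m)$ be the characteristic starting at $m\ge0$, so that $U(t,X(t,m))=m$. Then $X_t=\int_0^me^{X(t,m')-X(t,m)}dm'$, that is,
\[
\partial_te^{X(t,m)}=\int_0^me^{X(t,m')}dm',\qquad e^{X(0,m)}=e^m .
\]
Hence $e^{X}=\sum_{0\le n\le k}\frac{t^nm^k}{n!\,k!}$. In terms of modified Bessel functions,
\[
e^{X(t,t/4)}=\sum_{j\ge0}2^{-j}I_j(t)\le2I_0(t)\le Ct^{-1/2}e^t .
\]
On the other hand $\bar U(t,x)=x^2/(4t)$ for $0\le x\le2t$. At $x=X(t,t/4)\le t-\frac12\log t+C$ we therefore get $U-\bar U\ge\frac14\log t-C$ for large $t$. So \eqref{log} and \eqref{main} are optimal. This completes the proof of Theorems \ref{visc} and \ref{invisc}.\qed

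\section{Proof of Theorem \ref{general}}\label{sec.pair}

Equation \eqref{pair} is an ordinary differential equation in $L^\infty(\rr)$, so it has a unique local solution. We may assume $\Phi(z,0,0)=0$ and, after a reflection in $x$, $f''(0)>0$. We work on a time interval on which $|u|\le B$, where $B$ is small and fixed below.

\medskip
\textbf{Step I. The entropy inequality.} Split $\Phi(z,\cdot,\cdot)$ into its linear part and a remainder. The remainder has Lipschitz constant at most $CBk_0(z)$ on $[-B,B]^2$. Accordingly, \eqref{pairflux} becomes
\[
F=K\ast u+F_1,\qquad f(s)=s\int K+f_1(s),
\]
where now $K(y)=\int_y^\infty\Phi_1$ and $K(-y)=\int_y^\infty\Phi_2$ for $y>0$. We have $K'=a\delta_0+\ell$. The hypothesis of the theorem is exactly \eqref{symbol}, and it implies $a>0$.

Let $k(z)=k_0(|z|)+\int_{|z|}^\infty k_0+e^{-|z|}$ and $N=Q_k[u]^{1/2}$. Let $r=F-f(u)$, and define $u^\flat$ as in the proof of Lemma \ref{coerc}. By the Cauchy--Schwarz inequality,
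\[
|r|+|u-u^\flat|+|u^\flat_x|\le CN,\qquad|F_1-f_1(u)|+|\partial_xF_1|\le CBN .
\]
Also $|f_1'|\le CB$ on $[-B,B]$. For $\eta(s)=s^2/2$ we have
\[
\eta(u)_t+(h(u)+ur)_x=-uF_x+\partial_x\Big(uF-\int_0^uf\Big).
\]
The linear part contributes $\frac12Q_\ell[u]-\frac12\partial_xQ_K[u]$ to the right hand side. The remainder contributes
\[
\partial_x\int_{u^\flat}^u\big(F_1-f_1(s)\big)ds+u_x^\flat\big(F_1-f_1(u^\flat)\big)-(u-u^\flat)\partial_xF_1 .
\]
Altogether,
\[
\eta(u)_t+(h(u)+ur)_x=\tfrac12Q_\ell[u]+O(BN^2)+\partial_x\,O(N^2).
\]
We test with a weight satisfying $|\psi_x|\le\lambda\psi$ and use Lemma \ref{coerc}. If $B$ and $\lambda$ are small, the result is at most $-\frac{c_1}4\int\psi N^2\le-c\int\psi\,r^2$. We also take $B$ so small that $f''>0$ on $[-B,B]$. Then $(u+B)/(2B)$ is an $A$-solution for some constant $A$, with $q=2$, $\alpha=0$ and the correspondingly rescaled flux and entropy.

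\medskip
\textbf{Step II. The uniform bound.} The equation reads $u_t=-au-\ell\ast u-\partial_xF_1$. We fix $B$ so small that also $|\partial_xF_1|\le CB^2\le aB/8$. Apply part 3 of Theorem \ref{tool} with $c=1/2$, and split $\ell$ as in Lemma \ref{half}. We find $T_0$ and $\delta>0$ such that, if $\|u_0\|_\infty\le\delta$, then $|\ell\ast u(t)|\le aB/8$ for $t\ge T_0$, as long as $|u|\le B$.

After decreasing $\delta$, Gronwall's lemma gives $|u|\le B/4$ on $[0,T_0]$. At later times $|u_t+au|\le aB/4$, so the bound $|u|\le B/4$ persists. By continuity the solution is global and $|u|\le B/4$ for all times. The logarithmic estimate now follows from \eqref{main}. Since $B$ can be taken arbitrarily small, the last assertion of the theorem follows as well.\qed

\end{document}
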